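\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\Pic}{\textup{Pic}}
\newcommand{\Num}{\textup{Num}}
\newcommand{\SL}{\textup{SL}}

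\title{Finite orbits on unnodal Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the group of automorphisms of an unnodal complex Enriques surface has no finite orbit, except for at most finitely many surfaces. On all the others, every orbit is Zariski dense. The proof rests on a rigidity property of pencils of plane cubics whose base points are torsion on five members.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout the paper, $\bbK$ denotes an algebraically closed field of characteristic zero. An automorphism of positive entropy of a complex projective surface has infinitely many periodic points. For a large group of automorphisms, on the contrary, a finite orbit is a solution to an overdetermined system of equations, and one expects it to be an accident.

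Given a family of surfaces with large groups of automorphisms, the problem is to decide for which members this accident occurs. We show that, in the ten-dimensional family of unnodal Enriques surfaces, it occurs at most finitely many times.

\subsection{Finite orbits of large groups}
This problem was studied by Cantat and Dujardin in \cite{CDu1}, and the description of finite orbits is one of the five basic problems listed in their survey \cite{CDu2}. They obtain two kinds of results. On a fixed surface which is not a torus, a group that contains a parabolic element and preserves no curve has finitely many finite orbits (\cite{CDu1}, Theorem~C). They point out that this applies to the automorphism group of any unnodal Enriques surface. Related finiteness theorems, for surfaces with two elliptic fibrations, are due to Corvaja, Tsimerman and Zannier \cite{CTZ}.

The second kind of result asserts that there is no finite orbit at all. Theorem~A of \cite{CDu1} proves this for a very general surface of degree $(2,2,2)$ in $(\bbP^1)^3$. There, countably many hypersurfaces are removed from the space of parameters. For Enriques surfaces we know of no earlier result of this second kind, even for the very general one.

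\subsection{Unnodal Enriques surfaces}
An Enriques surface $X$ over $\bbK$ is {\bf unnodal} if it contains no smooth rational curve. Over $\bbC$, these surfaces fill a dense Zariski open subset of the moduli space. For such a surface, $\Aut(X)$ acts on the lattice $\Num(X)$, of signature $(1,9)$, through a subgroup of finite index in the orthogonal group (see \cite{BP}, and \cite{CDo}, \S 3).

The Mordell--Weil group of the Jacobian of an elliptic fibration of $X$ has rank $8$, and it acts on $X$ by translations along the fibers. We denote by
\[
\Gamma_X\subset \Aut(X)
\]
the subgroup generated by these translations, for all elliptic fibrations.

\begin{mainthm}
There is a finite set $\calE$ of Enriques surfaces over $\Qbar$ with the following property. Let $X$ be an unnodal Enriques surface over $\bbK$ which is not isomorphic to the base change of a member of $\calE$. Then every orbit of $\Gamma_X$ in $X(\bbK)$ is Zariski dense. In particular, $\Aut(X)$ has no finite orbit.
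\end{mainthm}

\begin{remark}
a.-- Neither assumption can be dropped. There are one-parameter families of nodal Enriques surfaces with finite automorphism group \cite{Kondo}, and over the algebraic closure of a finite field every orbit of a finitely generated group is finite.

b.-- We do not determine the set $\calE$, and we do not know whether it can be taken to be empty.

c.-- Two applications are given in Section \ref{sec:applications}. On a non-exceptional unnodal surface whose Picard group is defined over the ground field, a single rational point implies that rational points are Zariski dense. On almost every complex Enriques surface, $\Aut(X)$ is minimal and uniquely ergodic.
\end{remark}

\subsection{Pencils of cubics and torsion fibers}
Consider a pencil of plane cubics all of whose members are irreducible. Blowing up its nine base points, we obtain an unnodal rational elliptic surface $J\to\bbP^1$. A member of the pencil is a {\bf torsion fiber} if the nine points have finite order in its group law, the origin being an inflection point. Surfaces with one torsion fiber come in one-parameter families, parametrized by modular curves. The main step of our proof shows that surfaces with five torsion fibers are rigid.

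\begin{thmB}
An unnodal rational elliptic surface over $\bbK$ with at least five torsion fibers is defined over $\Qbar$.
\end{thmB}

\subsection{Outline of the proof}
On a torsion fiber, the Mordell--Weil lattice $\bbE_8$ maps onto a finite group with two generators, and no root lies in the kernel. This forces the group to be large. As a consequence, a finite orbit on $X$ produces five torsion fibers on the Jacobians of two elliptic fibrations (Section \ref{sec:fibers}). Theorem B is proved in Section \ref{sec:five}, by letting one torsion fiber degenerate to a well chosen cusp and locating all the others by Tate's uniformization. In Section \ref{sec:algebraic} we deduce that $X$ is defined over $\Qbar$. In Section \ref{sec:proof}, the relative Manin--Mumford theorem of Gao and Habegger \cite{GH} turns this rigidity into finiteness.

The tension between torsion restriction homomorphisms and roots in their kernels was exploited by Cantat and Dolgachev, for the lattice $\bbE_{10}$, in \cite{CDo}, \S 6. The application of relative Manin--Mumford to doubly elliptic surfaces goes back to \cite{CTZ}. Non-archimedean degenerations were used to bound numbers of common torsion points by DeMarco, Krieger and Ye \cite{DKY}.

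\section{Elliptic fibrations and torsion fibers}\label{sec:fibers}

In this section we recall the facts that we need on rational elliptic surfaces and Enriques surfaces, and we show how a finite orbit gives rise to torsion fibers.

\subsection{The lattice $\bbE_8$}\label{par:E8}
We take $\bbE_8$ positive definite. Its $240$ {\bf roots} are the vectors with $(\alpha,\alpha)=2$. A vector $w\in\bbE_8$ is {\bf short} if $(\alpha,w)\le 2$ for every root $\alpha$. We shall use three properties.
\begin{itemize}
\item[(L1)] If $w\in\bbE_8$ is not zero, then $(\alpha,w)\ge 2$ for some root $\alpha$.
\item[(L2)] Any two short vectors are orthogonal to a common root.
\item[(L3)] Each class in $\bbE_8/2\bbE_8$ contains a short vector.
\end{itemize}
Indeed, the coefficients of the highest root are $2,2,3,3,4,4,5,6$. Moving $w$ to the dominant chamber, we get (L1), and we see that the roots orthogonal to a short vector form a system of type $E_8$, $E_7$ or $D_7$. Such a system contains one of type $A_3$. A vector of $\bbE_8$ which is orthogonal to no root of this $A_3$ has product at least $3$ with one of them. This gives (L2). For (L3), note that $w-2\alpha$ has smaller norm than $w$ when $(\alpha,w)\ge 3$.

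\subsection{Rational elliptic surfaces}
A rational elliptic surface $J\to\bbP^1$ is always relatively minimal and endowed with a zero section $O$. It is {\bf unnodal} if all its fibers are irreducible. In that case $J$ is the blow-up of the nine distinct base points of a pencil of irreducible cubics (see \cite{CDo}, \S 2), and the smooth locus $J_t^\#$ of a fiber $J_t$ is an elliptic curve, $\bbG_m$, or $\bbG_a$.

The group of sections, with the height pairing, is then isometric to $\bbE_8$, and $(w,w)=2+2(w\cdot O)$ for $w\ne 0$ (see \cite{Shioda}, \S 10). So the roots are the sections which do not meet $O$. In a Weierstrass equation
\begin{equation}\label{eq:W}
y^2=x^3+a(t)x+b(t),\qquad \deg a\le 4,\quad \deg b\le 6,
\end{equation}
the coordinates $(x_\alpha,y_\alpha)$ of a root $\alpha$ are polynomials in $t$, and $\deg x_\alpha\le 2$.

For $t\in\bbP^1$, evaluation of sections is a homomorphism
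\[
\phi_t\colon \bbE_8\to J_t^\#
\]
whose kernel contains no root. Its image is also the image of the restriction homomorphism $K_J^\perp\to\Pic^0(J_t)$. Thus $J_t$ is a torsion fiber if and only if $\phi_t(\bbE_8)$ is finite. A torsion fiber is smooth or nodal, since $\bbG_a$ has no torsion.

\begin{lemma}\label{lem:22}
If $J_t$ is a torsion fiber, then $T=\phi_t(\bbE_8)$ has at least $22$ elements.
\end{lemma}

\begin{proof}
For $c\in T\setminus\{0\}$, let $R_c$ be the set of roots which are mapped to $c$. If $\alpha\ne\alpha'$ are in $R_c$, then $\alpha-\alpha'$ is not a root, so $(\alpha,\alpha')\le 0$. Hence $R_c$ is an orthogonal union of finite and affine Dynkin diagrams. A component of rank $r$ has $r$ or $r+1$ elements. An affine component of rank $1$ is a pair of opposite roots, and forces $2c=0$. An affine component of rank $2$ consists of three roots with sum zero, and forces $3c=0$.

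It follows that $|R_c|\le 16$ if $c$ has order $2$, that $|R_c|\le 12$ if $c$ has order $3$, and that $|R_c|\le 10$ otherwise. The group $J_t^\#$ has at most $3$ elements of order $2$ and at most $8$ of order $3$. Therefore
\[
240\le 10(|T|-1)+3\cdot 6+8\cdot 2,
\]
and $|T|\ge 22$.
\end{proof}

\begin{lemma}\label{lem:field}
Let $J$ be an unnodal rational elliptic surface over $\bbK$, and let $\bbK_0\subset\bbK$ be an algebraically closed subfield.
\begin{enumerate}
\item If $J$ has a torsion fiber which is nodal, or whose $j$-invariant lies in $\bbK_0$, then $J$ is defined over $\bbK_0$.
\item If $J$ is defined over $\bbK_0$, so are its fibration, its sections, its singular fibers and its torsion fibers.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) View the torsion fiber as a plane cubic $F$ through the nine base points, with an inflection point as origin. After a projective transformation, $F$ is a Weierstrass cubic with coefficients in $\bbK_0$. The nine points are torsion, so they are defined over $\bbK_0$.

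(2) The fibration is given by $|-K_J|$ and the sections are the $(-1)$-curves, so they descend to $\bbK_0$, and so do the singular fibers. Fix a root $\alpha$. A torsion fiber passes through a point of $n\alpha\cap O$ for some $n\ge 1$, and this is a finite set defined over~$\bbK_0$.
\end{proof}

\subsection{Enriques surfaces}\label{par:Enriques}
Let $X$ be an unnodal Enriques surface over $\bbK$, and let $\varpi\colon Y\to X$ be its K3 cover. The following facts are standard; see \cite{CoD}, Chapters III and V, and \cite{BHPV}, Chapter VIII.

\begin{itemize}
\item[(E1)] The elliptic fibrations of $X$ correspond to the primitive isotropic classes $f$ in the closure of the positive cone of $\Num(X)$. The fibration $\pi_f\colon X\to\bbP^1$ has fiber class $2f$. Its fibers are irreducible. Exactly two of them are multiple; they are double, with smooth or nodal support.

\item[(E2)] The Jacobian $J_f\to\bbP^1$ of $\pi_f$ is an unnodal rational elliptic surface, whose fibers have the same types as the supports of the fibers of $\pi_f$. Its group of sections $M_f\cong\bbE_8$ acts faithfully on $X$ by translations.

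\item[(E3)] The map $\pi_f\circ\varpi$ is the composition of an elliptic fibration $\tilde\pi_f\colon Y\to\bbP^1$, with reduced fibers of class $\varpi^*f$, and of the double cover $\bbP^1\to\bbP^1$ which is branched at the two points under the double fibers.

\item[(E4)] (Ogg--Shafarevich; see \cite{CoD}, \S V.4.) The group of torsors under the generic fiber of a rational elliptic surface is the direct sum, over the points $d\in\bbP^1$, of the groups of torsors over the completions of $\bbK(t)$ at $d$. These local groups do not change under algebraically closed extensions of $\bbK$. The order of the component at $d$ is the multiplicity of the fiber over $d$.
\end{itemize}

The action of $M_f$ lifts to an action on $Y$ by translations. The smooth locus of $\tilde\pi_f$ is a torsor under the N\'eron model of its Jacobian. The identity component of this model is the pull-back of $J_f^\#$, because the double cover in (E3) is branched only at points where $J_f$ is semistable (see \cite{BLR}, \S 7.4). Hence:

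\begin{itemize}
\item[(E5)] The group $J_{f,t}^\#$ acts freely on the smooth locus of each fiber of $\tilde\pi_f$ lying over $t$. Its orbits are the components of this locus, and $M_f$ acts on them through $\phi_t$.
\end{itemize}

The lattice $\Num(X)$ contains a hyperbolic plane. So we can fix two classes $f$ and $g$ as in (E1) with
\[
f\cdot g=1 .
\]
Since $X$ is unnodal, $f+g$ is ample, and no curve is contracted by both $\pi_f$ and $\pi_g$.

\begin{lemma}\label{lem:curves}
Every orbit of $\Gamma_X$ is finite or Zariski dense.
\end{lemma}

\begin{proof}
Otherwise $\Gamma_X$ preserves a curve. We may assume that $\pi_f$ is not constant on some component of this curve. Then $M_f$ preserves a non-empty finite subset of the generic fiber of $\pi_f$. This is impossible, since $M_f$ acts there by translations of infinite order.
\end{proof}

\subsection{From finite orbits to torsion fibers}
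We say that a point $p\in X(\bbK)$ is {\bf special} if every point of $\Gamma_X\cdot p$ has a finite orbit under $M_f$ and a finite orbit under $M_g$. A point with finite $\Gamma_X$-orbit is special. The weaker notion will be needed in Section \ref{sec:proof}.

Let $p$ be a special point and let $\tilde p\in Y$ be a point above it. The fibers of $\tilde\pi_f$ and $\tilde\pi_g$ through $\tilde p$ have no common component, and their intersection number is $2$. So they are not both singular at $\tilde p$. Exchanging $f$ and $g$ if necessary, we assume that $\tilde\pi_f$ is smooth at $\tilde p$.

Put $t=\pi_f(p)$. By (E5), $J_{f,t}$ is a torsion fiber. Let $T=\phi_t(M_f)$, and let $C$ be the smooth completion of the group $J_{f,t}^\#$, a curve of genus $0$ or $1$. The map $c\mapsto\tilde\pi_g(c\cdot\tilde p)$ extends to a morphism $\tilde\psi\colon C\to\bbP^1$ of degree $1$ or $2$. Composing it with the double cover of (E3) for the class $g$, we get a non-constant morphism
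\begin{equation}\label{eq:psi}
\psi\colon C\to\bbP^1,\qquad \psi(c)=\pi_g\bigl(\varpi(c\cdot\tilde p)\bigr),\qquad \deg\psi\le 4 .
\end{equation}

\begin{proposition}\label{pro:five}
For each $c\in T$, the fiber of $J_g$ over $\psi(c)$ is singular or torsion. Each of the surfaces $J_f$ and $J_g$ has at least five torsion fibers.
\end{proposition}

\begin{proof}
For $c\in T$, the point $c\cdot\tilde p$ lies above $\Gamma_X\cdot p$, so its $M_g$-orbit is finite. If $\tilde\pi_g$ is smooth at this point, (E5) shows that the fiber of $J_g$ over $\psi(c)$ is torsion. If it is not, this fiber is singular.

The first case occurs whenever $\tilde\psi$ is unramified at $c$. There are at most $4$ ramification points, so by Lemma \ref{lem:22} it occurs for at least $18$ elements of $T$. Since $\deg\psi\le 4$, they have at least five distinct images. This proves the assertion for $J_g$. It also provides a point above a special point at which $\tilde\pi_g$ is smooth. Starting from this point, the same argument proves the assertion for $J_f$.
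\end{proof}

\section{Rational elliptic surfaces with five torsion fibers}\label{sec:five}

This section is devoted to the proof of Theorem B. Let $J$ be an unnodal rational elliptic surface which is not defined over $\Qbar$ and has a torsion fiber $F$. We must show that $J$ has at most four torsion fibers.

By Lemma \ref{lem:field}, all torsion fibers of $J$ are smooth and have transcendental $j$-invariant. The same lemma allows us to assume that $\bbK$ is the algebraic closure of $\bbQ(j(F))$.

\subsection{The choice of a cusp}
Let $\bbL$ be the completion of the field of Puiseux series over $\bbC$. It is algebraically closed, its value group is isomorphic to $\bbQ$, and its residue field is $\bbC$. Non-zero integers have absolute value $1$, and distinct roots of unity have distinct residues. The kernel of reduction on an integral Weierstrass model has no torsion. After rescaling, this shows that a non-zero torsion point $(x,y)$ of a smooth curve $y^2=x^3+ax+b$ over $\bbL$ satisfies
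\begin{equation}\label{eq:integral}
|x|\le\max\bigl(|a|^{1/2},|b|^{1/3}\bigr).
\end{equation}

Embed $\bbK$ in $\bbL$ in such a way that $|j(F)|>1$. Then $F$ becomes a Tate curve $\bbL^*/q^\bbZ$, and $z\mapsto\log|z|/\log|q|$ is a homomorphism $F(\bbL)\to\bbQ/\bbZ$. Its composition with the evaluation map $\phi\colon\bbE_8\to F$ has the form $w\mapsto (w,\nu)$, for a vector $\nu\in\bbE_8\otimes\bbQ$ which is well defined up to sign and modulo $\bbE_8$.

\begin{lemma}\label{lem:cusp}
The embedding can be chosen so that the following holds.
\begin{itemize}
\item[(G)] The vector $\nu$ does not lie in $m+\bbR w$, for any $m\in\bbE_8$ and any short vector~$w$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $N$ with $\phi(\bbE_8)\subset F[N]$, and an isomorphism $F[N]\cong(\frac1N\bbZ/\bbZ)^2$. The two coordinates of $\phi$ are given by vectors $\nu'$ and $\nu''$. Suppose that both violate (G), with short vectors $w'$ and $w''$. By (L2) some root is orthogonal to $w'$ and $w''$. This root lies in the kernel of $\phi$, which is impossible. So we may assume that $\nu'$ satisfies (G).

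A Tate parametrization of $F$ defines a surjection $F[N]\to\frac1N\bbZ/\bbZ$. Since $j(F)$ is transcendental, the Galois group of $\bbK$ over $\Qbar(j(F))$ acts on the level $N$ structures of $F$ through the whole group $\SL_2(\bbZ/N\bbZ)/\{\pm1\}$. It is therefore transitive on such surjections, up to sign. Composing the embedding with an element of this Galois group, we obtain $\nu=\pm\nu'$.
\end{proof}

From now on we work over $\bbL$, and (G) holds.

\subsection{Uniformization over a disc}
Choose the coordinate $t$ in \eqref{eq:W} so that $F=J_0$ and $t=\infty$ is a zero of the binary quartic $a$. Thus
\[
\deg a\le 3 .
\]
The fiber at infinity is cuspidal or has $j$-invariant $0$, so it is not a torsion fiber.

Put $\Delta=4a^3+27b^2$. Since $|j(F)|>1$, we can rescale $x$ and $y$ to get $|a(0)|=|b(0)|=1$ and $|\Delta(0)|<1$. The polynomial $ab$ is not constant, and we rescale $t$ so that its smallest zero has absolute value $1$. Then $a$ and $b$ have integral coefficients, and their reductions $\bar a,\bar b\in\bbC[t]$ are not both constant. On the open disc
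\[
U=\{|t|<1\}
\]
we have $|a|=|b|=1$ and $|\Delta|<1$. Let $s_1,\dots,s_k$ be the zeros of $\Delta$ in $U$. They are simple, because the corresponding fibers are nodal and irreducible. Put $U^*=U\setminus\{s_1,\dots,s_k\}$.

Recall that an invertible analytic function $u$ on $U$ is a constant multiple of a series $1+\sum_{n\ge 1}c_nt^n$ with $|c_n|\le 1$. In particular it has a square root, its absolute value is constant, and
\begin{equation}\label{eq:unit}
|u(t')/u(t)-1|\le|t-t'|\qquad (t,t'\in U).
\end{equation}

The Tate curve has the equation $y^2=x^3-\frac{1}{48}E_4(q)x+\frac{1}{864}E_6(q)$, where the Eisenstein series $E_4$ and $E_6$ lie in $1+q\bbZ[[q]]$. The abscissa of the point $z$ is
\[
\wp(z,q)=\frac1{12}+\sum_{n\in\bbZ}\frac{q^nz}{(1-q^nz)^2}-2\sum_{n\ge1}\frac{nq^n}{1-q^n}
\]
(see \cite{Silverman}, Chapter V). The Tate parameter $q(t)$ of $J_t$ is a power series in $1/j(t)$. It is analytic on $U$, and $|q|=|\Delta|$. Extracting a square root, we find an invertible function $u$ on $U$, with $|u|=1$, such that $a=-u^4E_4(q)/48$ and $b=u^6E_6(q)/864$.

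So, over $U^*$, the surface $J$ is the quotient of $\bbG_m\times U^*$ by $q^\bbZ$. The quotient map is a topological covering of Berkovich spaces, and $U^*$ is simply connected (\cite{Berkovich}, \S 4.2). Hence each section $w\in\bbE_8$ lifts to an invertible analytic function $z_w$ on $U^*$. Lifting a basis of $\bbE_8$, we arrange that $z_{w+w'}=z_wz_{w'}$. An invertible function on a punctured disc is meromorphic at the puncture. Since $\bbE_8$ is unimodular, there are vectors $m_i\in\bbE_8$ such that $z_w$ has order $(w,m_i)$ at $s_i$.

By an {\bf affine form} we mean a function $\beta=(w,\cdot)+l$ on $\bbE_8\otimes\bbR$, with $w\in\bbE_8$ and $l\in\bbZ$. It is an {\bf affine root} if $w$ is a root. Put $z^\beta=z_wq^l$. Then
\begin{equation}\label{eq:product}
z^\beta(t)=u_\beta(t)\prod_{i=1}^k(t-s_i)^{\beta(m_i)},
\end{equation}
with $u_\beta$ invertible on $U$. For $t\in U^*$, define $\nu(t)\in\bbE_8\otimes\bbQ$ by
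\[
|z^\beta(t)|=|q(t)|^{\beta(\nu(t))}\quad\text{for all affine forms }\beta .
\]
The vector $\nu(0)$ satisfies (G). Replacing $z_w$ by $z_wq^{(w,m)}$, with $m\in\bbE_8$, translates all the $m_i$ and all the $\nu(t)$ by $m$.

Let $x_0=-3b/(2a)=u^2E_6(q)/(12E_4(q))$, and let $t\in U^*$. In the first two assertions below, $\beta$ is an affine root with linear part $\alpha$.
\begin{itemize}
\item[(T1)] If $|1-z^\beta(t)|<1$, then $|x_\alpha(t)|=|1-z^\beta(t)|^{-2}$.
\item[(T2)] If $|q(t)|^{1/2}<|z^\beta(t)|<1$, then $|x_\alpha(t)-x_0(t)|=|z^\beta(t)|$.
\item[(T3)] If $J_t$ is a torsion fiber and $\beta$ is an affine form with $|z^\beta(t)|=1$, then $z^\beta(t)$ is a root of unity.
\end{itemize}
The first two follow from the formula $x_\alpha=u^2\wp(z^\beta,q)$. The third holds because a power of $z^\beta(t)$ lies in $q(t)^\bbZ$. Since $x_\alpha$ is a polynomial, (T1) also shows that {\sl if $\beta$ is an affine root, then $z^\beta$ does not take the value $1$ on $U$}, even at the points~$s_i$.

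\subsection{The disc contains two singular fibers}

\begin{lemma}\label{lem:two}
We have $k\ge 2$, and the vectors $m_i$ are not all equal.
\end{lemma}

\begin{proof}
Suppose that $k=0$ or that all the $m_i$ are equal. Changing the lifts, we may assume that all the $z_w$ are invertible on $U$. Then each $|z_w|$ is constant.

Let $\|\cdot\|$ be the Gauss norm on $\bbL(t)$. Its residue field is $\bbC(t)$, and $\|h\|$ is the limit of $|h(t)|$ when $|t|$ increases to $1$. Put $c_0=\|\Delta\|=\sup_U|q|$.

We first claim that, {\sl if $c_0<1$, the vector $\nu_1$ defined by $|z_w|=c_0^{(w,\nu_1)}$ lies in $\frac12\bbE_8$.} In this case $4\bar a^3+27\bar b^2=0$. So the reduction $h$ of $x_0$ satisfies $\bar a=-3h^2$ and $\bar b=2h^3$. It is a non-constant polynomial, and $\deg a\le 3$ forces $\deg h=1$.

If the claim fails, there is an affine root $\beta$ with $0<\beta(\nu_1)<1/2$. Let $\alpha$ be its linear part. When $|t|$ increases to $1$, $|z^\beta(t)|$ tends to $c=c_0^{\beta(\nu_1)}$, and $c_0^{1/2}<c<1$. By (T2), $\|x_\alpha-x_0\|=c$. Now Equation \eqref{eq:W} can be written
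\[
y_\alpha^2=(x_\alpha-x_0)^2(x_\alpha+2x_0)+\frac{\Delta}{4a^2}\,x_\alpha+\frac{b\Delta}{4a^3}.
\]
The last two terms have norm at most $c_0<c^2$. Hence the square of the rational function $y_\alpha/(x_\alpha-x_0)$ has reduction $3h$. But $3h$ is not a square in $\bbC(t)$. This proves the claim.

If $k=0$, then $|q|$ is constant on $U$. So $c_0<1$, and $\nu(0)=\nu_1$ lies in $\frac12\bbE_8$. By (L3), this contradicts (G).

If $k\ge1$, consider the function $q/z_\alpha$ for a root $\alpha$. It is analytic on $U$, it vanishes at $s_1$, and it omits the value $1$. The image of a disc is a disc, so $|q/z_\alpha|<1$ on $U$. Thus $|z_\alpha|\ge c_0$ for all roots. If $c_0=1$, applying this to $\alpha$ and $-\alpha$ gives $\nu(0)=0$. If $c_0<1$, it says that $w=2\nu_1$ is short, and $\nu(0)\in\bbR w$. Both conclusions contradict (G).
\end{proof}

\subsection{Pairs of singular fibers}
The next lemma confines all the torsion fibers of $J$ to a small disc.

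\begin{lemma}\label{lem:pairs}
The vectors $m_i$ are pairwise distinct. For $i\ne j$, the following hold.
\begin{itemize}
\item[(i)] The vector $m_i-m_j$ is short.
\item[(ii)] There is an affine root $\beta_{ij}$ such that
\[
z^{\beta_{ij}}(t)=v(t)\,\frac{t-s_i}{t-s_j},
\]
where $v$ is analytic and $|v-1|<1$ on $U$.
\item[(iii)] Every torsion fiber $J_t$ satisfies $|t-s_j|\le|s_i-s_j|$.
\end{itemize}
\end{lemma}

\begin{proof}
We first prove (i), (ii) and (iii) under the assumption $m_i\ne m_j$. Let $\alpha$ be a root for which $d=(\alpha,m_i-m_j)$ is maximal. By (L1), $d\ge 2$. Let $\beta$ be the affine root with linear part $\alpha$ such that $\beta(m_j)=-1$. Then $\beta(m_i)=d-1\ge 1$. The function
\[
\chi=\frac{1}{1-z^\beta}
\]
is analytic on $U$, it vanishes at $s_j$, and $\chi-1$ vanishes to order $d-1$ at $s_i$.

Put $r=|s_i-s_j|<1$, and denote by $|\cdot|_\rho$ the supremum norm on the disc $\{|t-s_j|\le\rho\}$. For a non-zero analytic function $h$, the right derivative of $\log|h|_\rho$ with respect to $\log\rho$ is the number of zeros of $h$ in this disc. Since $|\chi|_r\ge 1$ and $\chi(s_j)=0$, we get
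\[
|\chi|_\rho\ge\rho/r>1\qquad\text{for } r<\rho<1 .
\]
When $\rho$ lies in the value group, $\chi$ and $x_\alpha$ both attain their suprema outside finitely many residue classes of the disc. So (T1) gives $|x_\alpha|_\rho=|\chi|_\rho^2$, and by continuity this holds for all $r<\rho<1$.

But $\deg x_\alpha\le 2$. Comparing slopes, we see that $\chi$ has exactly one zero in $U$, and that $x_\alpha$ has degree $2$ with both zeros in $\{|t-s_j|\le r\}$. Since $|\chi-1|_\rho=|\chi|_\rho$, the function $\chi-1$ also has exactly one zero in $U$, counted with multiplicity. Hence $d=2$, which is (i).

Moreover $z^\beta=(\chi-1)/\chi$ is the product of $(t-s_i)/(t-s_j)$ by an invertible function $v$. For $r<|t-s_j|<1$, both $z^\beta(t)=1-1/\chi(t)$ and $(t-s_i)/(t-s_j)$ have residue $1$. By \eqref{eq:unit}, $v$ has residue $1$ on all of $U$. This is (ii).

The position of the zeros of $x_\alpha$ shows that $|x_\alpha(t)|/|t-s_j|^2$ is constant on the set of all $t\in\bbL$ with $|t-s_j|>r$. This constant is at least $r^{-2}$. For such a point $t$,
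\[
|x_\alpha(t)|\ge\frac{|t-s_j|^2}{r^2}>\max(1,|t|)^2\ge\max\bigl(|a(t)|^{1/2},|b(t)|^{1/3}\bigr).
\]
By \eqref{eq:integral}, $J_t$ is not a torsion fiber. This is (iii).

Finally, fix $i$. By Lemma \ref{lem:two} there is an index $j$ with $m_j\ne m_i$. By (ii), $\beta_{ij}$ takes the value $1$ at $m_i$, and the value $0$ or $-1$ at $m_l$ for every $l\ne i$. So the $m_i$ are pairwise distinct.
\end{proof}

\subsection{Proof of Theorem B}
Number the points $s_i$ so that $r=|s_1-s_2|$ is the smallest of their mutual distances. Let
\[
D=\{|t-s_1|\le r\},\qquad I=\{i : s_i\in D\}.
\]
For $t\in D$, let $\bar t\in\bbC$ be the residue of $(t-s_1)/(s_2-s_1)$. The complex numbers $\bar s_i$, $i\in I$, are distinct. Let $\Sigma$ be the set of points $t$ such that $J_t$ is a torsion fiber. By Lemma \ref{lem:pairs}(iii), $\Sigma\subset D\cap U^*$. We show that $t\mapsto\bar t$ is injective on $\Sigma$ and takes at most four values there.

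By \eqref{eq:unit} and \eqref{eq:product}, for distinct points $t,t'$ of $D\cap U^*$ and any affine form $\beta$,
\begin{equation}\label{eq:ratio}
\frac{z^\beta(t')}{z^\beta(t)}=(1+\delta)\prod_{i\in I}\Bigl(\frac{t'-s_i}{t-s_i}\Bigr)^{\beta(m_i)}
\qquad\text{with}\quad |\delta|<\frac{|t-t'|}{r}.
\end{equation}

\smallskip
\noindent{\sl First case: $I$ contains three indices, say $1$, $2$, $3$.}
Let $t\in\Sigma$, and let $i\ne j$ be indices in $\{1,2,3\}$ with $\bar t\ne\bar s_i,\bar s_j$. By Lemma \ref{lem:pairs}(ii) and (T3), $z^{\beta_{ij}}(t)$ is a root of unity, with residue $(\bar t-\bar s_i)/(\bar t-\bar s_j)$. So either $\bar t$ is one of the points $\bar s_1,\bar s_2,\bar s_3$, or it is at the same Euclidean distance from all three. This leaves at most four values for $\bar t$.

Suppose that $t'\in\Sigma$ is another point with $\bar t'=\bar t$. The roots of unity $z^{\beta_{ij}}(t)$ and $z^{\beta_{ij}}(t')$ have the same residue, so they are equal. On the other hand,
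\[
\Bigl|\frac{(t'-s_i)(t-s_j)}{(t-s_i)(t'-s_j)}-1\Bigr|=\Bigl|\frac{(t'-t)(s_i-s_j)}{(t-s_i)(t'-s_j)}\Bigr|=\frac{|t-t'|}{r}.
\]
This contradicts \eqref{eq:ratio}.

\smallskip
\noindent{\sl Second case: $I=\{1,2\}$.}
By \eqref{eq:product}, $\nu(t)$ takes a constant value $\nu_D$ at the points of $D$ with $\bar t\ne\bar s_1,\bar s_2$. If $\bar t=\bar s_i$, then $\nu(t)$ lies on the segment joining $\nu_D$ to $m_i$. Now $0\in D$, the vector $\nu(0)$ satisfies (G), and $m_1-m_2$ is short. Hence $\nu_D$ is not on the line through $m_1$ and $m_2$. These three points are rational, so there is an affine form $\beta$ with
\[
\beta(\nu_D)=\beta(m_2)=0,\qquad \beta(m_1)=n\ne 0 .
\]
By \eqref{eq:product}, $|z^\beta(t)|=1$ for every $t\in D$ with $\bar t\ne\bar s_1$.

Let $t\ne t'$ be two points of $\Sigma$ with $\bar t,\bar t'\ne\bar s_1$. By (T3) and \eqref{eq:ratio},
\[
(1+\delta)\Bigl(\frac{t'-s_1}{t-s_1}\Bigr)^{n}
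\]
is a root of unity. So $\bar t$ and $\bar t'$ are at the same Euclidean distance from $\bar s_1$. They are distinct: otherwise this root of unity would be equal to $1$, whereas its second factor would be at distance exactly $|t-t'|/r>|\delta|$ from $1$.

The same holds with $s_1$ and $s_2$ exchanged. Therefore $t\mapsto\bar t$ is injective on $\Sigma$, and its values other than $\bar s_1$ and $\bar s_2$ lie in the intersection of two circles with distinct centers. Again there are at most four values.

\smallskip
In both cases $|\Sigma|\le 4$, and Theorem B is proved. \qed

\section{Special points are algebraic}\label{sec:algebraic}

We now return to Enriques surfaces, and combine Proposition \ref{pro:five} with Theorem~B.

\begin{theorem}\label{thm:algebraic}
Let $X$ be an unnodal Enriques surface over $\bbK$, and let $p\in X(\bbK)$ be a special point. Then the pair $(X,p)$ is defined over $\Qbar$.
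\end{theorem}

\begin{proof}
We keep the notation $C$, $T$, $\psi$ of \eqref{eq:psi}. By Proposition \ref{pro:five} and Theorem~B, the surfaces $J_f$ and $J_g$ are defined over $\Qbar$. Fix models for them; this gives a $\Qbar$-structure to the two base curves. By Lemma \ref{lem:field}(2), the curve $C$ and the points of $T$ are defined over $\Qbar$. By the same lemma and Proposition \ref{pro:five}, $\psi(T)\subset\bbP^1(\Qbar)$.

Let $\sigma$ be an automorphism of $\bbK$ over $\Qbar$. The morphisms $\psi$ and $\psi^\sigma$ agree on $T$, which has at least $22$ points. Two distinct morphisms $C\to\bbP^1$ of degree at most $4$ agree at no more than $8$ points. Hence $\psi^\sigma=\psi$ for all $\sigma$, and the critical values of $\psi$ lie in $\bbP^1(\Qbar)$.

By construction, $\psi$ factors through the double cover which is branched at the two points under the double fibers of $\pi_g$. These two points are critical values of $\psi$, so they are algebraic. The generic fiber of $\pi_g$ is a torsor whose only non-trivial local components are at these points. By (E4), it comes from a torsor over $\Qbar(t)$. Passing to minimal models, we obtain $X\cong X_0\otimes\bbK$ for a surface $X_0$ over $\Qbar$.

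The fibrations $\pi_f$ and $\pi_g$ descend to $X_0$, because $\Pic(X_0)=\Pic(X)$. For each of them, the fiber through $p$ corresponds to a singular or torsion fiber of the Jacobian. By Lemma \ref{lem:field}(2), these two fibers are defined over $\Qbar$. Their intersection is finite, so $p\in X_0(\Qbar)$.
\end{proof}

In particular, {\sl if an unnodal complex Enriques surface cannot be defined over a number field, then all its orbits are Zariski dense.} This statement does not depend on the diophantine results of the next section.

\section{Proof of the Main Theorem}\label{sec:proof}

It remains to show that the algebraic examples are finite in number. If they were not, we would find that the generic point of their Zariski closure is special, in contradiction with Theorem \ref{thm:algebraic}.

\subsection{Torsion values of sections}
We use the following case of \cite{GH}, Theorem~1.1. For fibered products of elliptic curves, which are all we need, it was first proved by K\"uhne \cite{Kuhne}.

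\begin{theorem}[Relative Manin--Mumford]\label{thm:RMM}
Let $S$ be a smooth irreducible quasi-projective variety over $\Qbar$, and let $\calA\to S$ be an abelian scheme of relative dimension $r$. Let $P$ be a section whose multiples are Zariski dense in $\calA$. If $P(s)$ is torsion for a Zariski dense set of points $s\in S(\Qbar)$, then $r\le\dim S$.
\end{theorem}

We also need three finiteness theorems over a finitely generated field $k$ of characteristic zero. A curve of genus at least $2$ has finitely many $k$-points, and a $k$-isogeny class of elliptic curves contains finitely many $k$-isomorphism classes (Faltings; see \cite{FW}, Chapter VI). The order of a torsion point of $E(k)$ is bounded independently of the elliptic curve $E$. This last statement is Merel's theorem \cite{Merel} for number fields, and the general case follows by specializing to number fields of bounded degree.

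\begin{lemma}\label{lem:independent}
Let $J$ be an unnodal rational elliptic surface and $w$ a non-zero section, both defined over a finitely generated field $k$. Let $\Sigma\subset\bbP^1(k)$ be an infinite set. For every $r\ge 1$ there are points $t_1,\dots,t_r\in\Sigma$, with smooth fibers, such that $(w(t_1),\dots,w(t_r))$ generates a Zariski dense subgroup of $J_{t_1}\times\dots\times J_{t_r}$.
\end{lemma}

\begin{proof}
Each multiple $nw$, $n\ge 1$, meets the zero section in a finite set. By Merel's theorem we can therefore remove finitely many points from $\Sigma$ and assume that, for $t\in\Sigma$, the fiber $J_t$ is smooth and $w(t)$ has infinite order.

A given elliptic curve is $k$-isomorphic to only finitely many of the $J_t$. This is clear if $j(t)$ is not constant. If it is constant, all singular fibers are cuspidal, and $J$ has an equation $y^2=x^3+b(t)$, where $b$ is a binary sextic with distinct zeros. The $k$-isomorphism class of $J_t$ then determines $b(t)$ modulo squares, and each curve $cy^2=b(t)$, of genus $2$, has finitely many $k$-points.

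So we can choose $t_1,\dots,t_r$ such that the curves $J_{t_i}$ are pairwise non-isogenous over $k$. Let $B$ be the identity component of the closure of the subgroup in the statement. It is an abelian variety over $k$ which maps onto each $J_{t_i}$. Hence it has $r$ distinct isogeny factors, and $\dim B=r$.
\end{proof}

\subsection{End of the proof}
By Lemma \ref{lem:curves} and Theorem \ref{thm:algebraic}, it suffices to prove that there are finitely many isomorphism classes of unnodal Enriques surfaces $X$ over $\Qbar$ such that $\Gamma_X$ has a finite orbit in $X(\Qbar)$. Suppose that $(X_n)$ is an infinite sequence of pairwise non-isomorphic surfaces of this kind, and let $p_n\in X_n(\Qbar)$ be a point with finite orbit.

Each $X_n$ has an ample class of square $2$, a fixed multiple of which is very ample. So the pairs $(X_n,p_n)$ are represented by points of a scheme of finite type over $\Qbar$, which parametrizes pointed smooth surfaces in a fixed projective space. Among the closed subsets that contain infinitely many of these points, choose a minimal one, $S$. It is irreducible, and each of its proper closed subsets contains finitely many of the points. We discard those which are not in $S$.

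Let $\bbK$ be an algebraic closure of $\Qbar(S)$, and let $(X,p)$ be the geometric generic fiber. Then $X$ is an Enriques surface. It is unnodal, since a smooth rational curve would specialize to an effective divisor of square $-2$ on some $X_n$. Fix classes $f$ and $g$ on $X$ as in \S\ref{par:Enriques}.

Suppose first that $p$ is special. By Theorem \ref{thm:algebraic}, $X\cong X_0\otimes\bbK$ for a surface $X_0$ over $\Qbar$. This isomorphism spreads out over a variety which dominates $S$. So $X_n\cong X_0$ for all but finitely many $n$, a contradiction.

Hence $p$ is not special. Exchanging $f$ and $g$ if necessary, there is an element $\gamma\in\Gamma_X$ such that the $M_f$-orbit of $\gamma(p)$ is infinite. As $M_f$ is abelian and finitely generated, it contains an element $\tau$ for which the points $\tau^l\gamma(p)$, $l\in\bbZ$, are distinct. They lie on a fiber of $\pi_f$, and $\pi_g$ is finite on this fiber. So the set
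\[
\Sigma=\{\pi_g(\tau^l\gamma(p)) : l\in\bbZ\}
\]
is infinite. We remove from it the two points under the double fibers.

Fix a non-zero element $w\in M_g$. The objects $X$, $p$, $\gamma$, $\tau$, $\pi_g$, $J_g$ and $w$ are defined over a finitely generated subfield $k\subset\bbK$, and $\Sigma\subset\bbP^1(k)$. Apply Lemma \ref{lem:independent} with $r=\dim S+1$. We obtain points $t_i=\pi_g(\tau^{l_i}\gamma(p))$ such that $P=(w(t_1),\dots,w(t_r))$ generates a Zariski dense subgroup of $\prod_iJ_{g,t_i}$.

Write $\gamma$ as a product of translations. These translations and their fibrations, together with the objects listed above, are finite in number. So they spread out over a smooth irreducible variety $S'$ with a dominant and generically finite morphism to $S$. After shrinking $S'$, the product $\prod_iJ_{g,t_i}$ extends to an abelian scheme $\calA\to S'$, the point $P$ extends to a section, and the fibers of $\pi_g$ over the $t_i$ remain smooth.

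Let $s\in S'(\Qbar)$ be a point above one of the pairs $(X_n,p_n)$. At $s$, the point $\tau^{l_i}\gamma(p)$ specializes to a point of the finite orbit of $p_n$. It lies on a smooth fiber, on which $w$ acts as the translation by the $i$-th component of $P(s)$. Therefore $P(s)$ is torsion. These points $s$ are Zariski dense in $S'$, and Theorem \ref{thm:RMM} gives $r\le\dim S$. This contradiction completes the proof of the Main Theorem. \qed

\section{Rational points and the Euclidean topology}\label{sec:applications}

\subsection{Non algebraically closed fields}
Bogomolov and Tschinkel proved that the rational points of an Enriques surface over a number field become Zariski dense over some finite extension \cite{BT}. In the situation of the Main Theorem, any field which contains the coordinates of one point, and over which the Picard group is defined, will do.

\begin{corollary}
Let $X$ be an Enriques surface over a field $k$ of characteristic zero, with $\Pic(X)=\Pic(X_{\bar k})$. Assume that $X_{\bar k}$ is unnodal and does not come from $\calE$. Then $X(k)$ is empty or Zariski dense.
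\end{corollary}

\begin{proof}
All elliptic fibrations are defined over $k$. By Tsen's theorem, every element of a group $M_f$ is represented by a divisor of degree zero on the generic fiber of $\pi_f$ over $\bar k(t)$. It is thus the restriction of an element of $\Pic(X)$, and it is defined over $k$. So $\Gamma_{X_{\bar k}}$ preserves $X(k)$, and the Main Theorem applies.
\end{proof}

\subsection{Minimality and unique ergodicity}
Let $\bbK=\bbC$. A holomorphic $2$-form $\Omega$ on the K3 cover defines the volume form $\Omega\wedge\overline\Omega$. After normalization, it descends to an $\Aut(X)$-invariant probability measure $\mathrm{vol}$ on $X$. The argument with two fibrations in the next proof is due to Cantat \cite{Cantat}.

\begin{theorem}
For all $X$ outside a subset of measure zero in the moduli space of complex Enriques surfaces, every orbit of $\Gamma_X$ is dense in $X(\bbC)$, and $\mathrm{vol}$ is the only $\Gamma_X$-invariant probability measure.
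\end{theorem}

\begin{proof}
Suppose that $X$ is unnodal, and that some Jacobian $J_f$ has a smooth fiber $F$ in which the image of $\phi\colon\bbE_8\to F$ is not dense. For a suitable uniformization $F=\bbC/(\bbZ+\bbZ\tau)$,
\[
\phi(w)=(w,\nu)\,\tau+(w,\lambda),\qquad \nu\in\bbE_8\otimes\bbQ,\quad\lambda\in\bbE_8\otimes\bbR .
\]
So $(F,\phi)$ belongs to one of countably many families with $10$ real parameters. The pair $(F,\phi)$ determines the nine base points up to projective equivalence, hence the surface $J_f$. By (E4), $J_f$ and two points of $\bbP^1$ determine $X$ up to finitely many choices. Both constructions are algebraic. Thus $X$ belongs to one of countably many families with at most $14$ real parameters, in a moduli space of real dimension~$20$.

We exclude these surfaces, the nodal ones, and those which come from $\calE$. Every orbit is now Zariski dense, so it meets a smooth fiber $G$ of $\pi_f$. Its Euclidean closure contains $G$. Since $G$ meets every fiber of $\pi_g$, this closure contains all smooth fibers of $\pi_g$, and it is equal to $X(\bbC)$.

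Let $\mu$ be an invariant probability measure. It has no atom, because the atoms of maximal mass would form a finite invariant set. It follows in the same way that it gives no mass to curves, because there is no invariant curve. Its conditional measures on the fibers of $\pi_f$ are invariant under a dense group of translations, so they are Haar measures. Hence $(\pi_g)_*\mu$ is absolutely continuous. The conditional measures on the fibers of $\pi_g$ are also Haar measures, so $\mu=h\cdot\mathrm{vol}$ for an invariant measurable function $h$.

Invariance under $M_f$ and $M_g$ shows that $h=h_1\circ\pi_f=h_2\circ\pi_g$ almost everywhere, for some functions $h_1$ and $h_2$ on $\bbP^1$. The morphism $(\pi_f,\pi_g)\colon X\to\bbP^1\times\bbP^1$ is finite and surjective. Hence $h$ is constant, and $\mu=\mathrm{vol}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

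\bibitem{BP} W. Barth, C. Peters, \emph{Automorphisms of Enriques surfaces}, Invent. Math. 73 (1983), 383--411.

\bibitem{Berkovich} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem{BT} F. Bogomolov, Y. Tschinkel, \emph{Density of rational points on Enriques surfaces}, Math. Res. Lett. 5 (1998), 623--628.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{Cantat} S. Cantat, \emph{Sur la dynamique du groupe d'automorphismes des surfaces K3}, Transform. Groups 6 (2001), 201--214.

\bibitem{CDo} S. Cantat, I. Dolgachev, \emph{Rational surfaces with a large group of automorphisms}, J. Amer. Math. Soc. 25 (2012), 863--905.

\bibitem{CDu1} S. Cantat, R. Dujardin, \emph{Finite orbits for large groups of automorphisms of projective surfaces}, Compos. Math. 160 (2024); arXiv:2012.01762.

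\bibitem{CDu2} S. Cantat, R. Dujardin, \emph{Dynamics of automorphism groups of projective surfaces: classification, examples and outlook}, arXiv:2310.01303.

\bibitem{CTZ} P. Corvaja, J. Tsimerman, U. Zannier, \emph{Finite orbits in surfaces with a double elliptic fibration and torsion values of sections}, arXiv:2302.00859.

\bibitem{CoD} F. Cossec, I. Dolgachev, \emph{Enriques surfaces I}, Progr. Math. 76, Birkh\"auser, 1989.

\bibitem{DKY} L. DeMarco, H. Krieger, H. Ye, \emph{Uniform Manin--Mumford for a family of genus $2$ curves}, Ann. of Math. 191 (2020), 949--1001.

\bibitem{FW} G. Faltings, G. W\"ustholz et al., \emph{Rational points}, third edition, Aspects of Mathematics E6, Vieweg, 1992.

\bibitem{GH} Z. Gao, P. Habegger, \emph{The relative Manin--Mumford conjecture}, arXiv:2303.05045.

\bibitem{Kondo} S. Kond\=o, \emph{Enriques surfaces with finite automorphism groups}, Japan. J. Math. 12 (1986), 191--282.

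\bibitem{Kuhne} L. K\"uhne, \emph{The relative Bogomolov conjecture for fibered products of elliptic curves}, J. Reine Angew. Math. 795 (2023).

\bibitem{Merel} L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. 124 (1996), 437--449.

\bibitem{Shioda} T. Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ. St. Pauli 39 (1990), 211--240.

\bibitem{Silverman} J. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Grad. Texts in Math. 151, Springer, 1994.

\end{thebibliography}

\end{document}
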